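\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\FAM}{\mathsf{FAM}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\pIR}{\mathsf{IR}^{+}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\inter}[1]{\llbracket #1\rrbracket}
\newcommand{\Int}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Initial Algebras for Positive Induction-Recursion]
{A Short Existence Proof for Positive Inductive-Recursive Definitions}
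\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Ghani, Malatesta and Nordvall
Forsberg that, assuming a Mahlo cardinal, every positive
inductive-recursive functor $\Fam(\C)\to\Fam(\C)$ has an initial
algebra. We first solve the defining equations among large families,
where monotonicity suffices. We then show that the least solution is
small: it lies inside any Grothendieck universe closed under one
function read off from the code. No continuity property of the functor
is needed, and neither is the original assumption that $\C$ has
connected colimits. As an application of the method, we give a direct
proof that nested data types are containers.
\end{abstract}

\maketitle

\section{Introduction}

A recursive equation between types deserves to be called a definition
only once we know that it has a canonical solution. For ordinary
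inductive types this is easy to see, because the arities of the
constructors are known in advance. In an inductive-recursive
definition the arities are computed from the very data being defined.

Consider a universe in the style of Martin-L\"of~\cite{ML} which
contains the natural numbers and is closed under $\Pi$-types. It is
the least family of sets $(U,T)$ such that
\[
\begin{array}{rcl}
U &=& 1+\Sigma u:U.\;(T u\to U)\\
T(\mathsf{inl}\,*) &=& \mathbb{N}\\
T(\mathsf{inr}\,(u,f)) &=& \Pi x:T u.\;T(f x).
\end{array}
\]
Each new element $u$ brings a new arity $Tu$ with it. It is therefore
not evident that $U$ is a small set.

Dybjer~\cite{Dyb} gave a general schema for such definitions. Dybjer
and Setzer~\cite{DS99,DS03} described them by codes, which denote
functors on families over a discrete category, and built a
set-theoretic model from a Mahlo cardinal. Ghani, Malatesta and
Nordvall Forsberg~\cite{GMN} extended the theory to \emph{positive}
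inductive-recursive definitions, whose codes denote endofunctors on
$\Fam(\C)$ for any category $\C$. The theorem which justifies their
theory~\cite[Theorem~7.2]{GMN} says that, given a Mahlo cardinal, all
these functors have initial algebras, provided $\C$ has connected
colimits.

Their proof adapts that of Dybjer and Setzer. One iterates the functor
transfinitely, finds an inaccessible cardinal bounding the arities met
along the way, and shows that the functor preserves the colimit of the
chain of that length. Convergence and size are thus handled together,
and this is what makes the argument laborious. In this paper we
separate them. If index sets may be large, a least fixed point $U$
exists by monotonicity alone. With $U$ in hand, all arities are values
of a single function, and the Mahlo property gives a small
Grothendieck universe closed under it. The part of $U$ inside this
universe is closed under the constructors, so it is all of $U$.
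Initiality is one more least fixed point argument. The proof works for
every category $\C$.

We begin with the codes and their interpretation, including a proof of
functoriality (Section~\ref{sec:codes}). We then prove the existence
theorem (Section~\ref{sec:existence}), and reuse the argument to show
that nested types are containers (Section~\ref{sec:nested}). Finally
we compare the proof with the earlier one and give the sources of its
ingredients (Section~\ref{sec:comparison}). No result of \cite{GMN} or
\cite{DS99} is assumed.

The existence theorem concerns the set-theoretic model, so we work in
ZFC with a Mahlo cardinal $M$. This means that $M$ is (strongly)
inaccessible and that every closed unbounded subset of $M$ contains an
inaccessible cardinal. As in~\cite{DS99}, $\Set$ is interpreted as the
level $V=V_M$ of the cumulative hierarchy, whose elements we call
\emph{small}. The objects and morphisms of $\C$ form sets, which need
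not be small; for instance, $\C$ may be $\Set$ or
$\Set^{\mathsf{op}}$. Functions are identified with their graphs,
pairs are Kuratowski pairs, and $1=\{\emptyset\}$. A
\emph{Grothendieck universe} is a set $W=V_\kappa$ with $\kappa$
inaccessible. Such a $W$ is transitive, contains $\emptyset$, is
closed under pairing, and contains every function $A\to W$ with
$A\in W$.

\section{Positive Inductive-Recursive Definitions}
\label{sec:codes}

This section sets up the functors of~\cite{GMN}. The only change is
that we also let them act on large families.

\subsection{Families and Inclusions}

\begin{definition}[Families]
A \emph{large family} $Z=(X,P)$ consists of a set $X\subseteq V$ of
\emph{indices} and a function $P$ from $X$ to the objects of $\C$. It
is \emph{small} if $X\in V$. A morphism $(h,k):(X,P)\to(Y,Q)$ assigns
to each $x\in X$ an index $hx\in Y$ and a morphism $k_x:Px\to Q(hx)$.
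Composition is given by
$(h',k')\circ(h,k)=(h'h,\,(k'_{hx}\circ k_x)_x)$. We write $\FAM(\C)$
for the category of large families and $\Fam(\C)$ for the full
subcategory of small ones.
\end{definition}

A morphism $(h,k):Z\to Z'$ is an \emph{inclusion} if $hx=x$ and
$k_x=\id$ for all $x$. We write $Z\subseteq Z'$ if there is one, that
is, if $Z'$ extends $Z$ as a partial function on $V$. This partially
orders the set of large families, and every chain has a join, namely
its union. We write $Z|_W$ for the restriction of $Z$ to those indices
which lie in $W$. The coproduct $\sum_i(X_i,P_i)$ has as indices the
pairs $\pair{i}{x}$ with $x\in X_i$, and takes the value $P_ix$ at
$\pair{i}{x}$. Its injections are written $\inn_i$.

\subsection{Syntax and Semantics}

\begin{definition}[$\pIR$ codes~\cite{GMN}]
The category $\pIR(\C)$ is generated as follows. Its objects, called
\emph{codes}, are
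\begin{itemize}
\item $\iota\,c$, for an object $c$ of $\C$;
\item $\sigma_Af$, for a small set $A$ and a function
  $f:A\to\pIR(\C)$;
\item $\delta_AF$, for a small set $A$ and a functor
  $F:\C^A\to\pIR(\C)$.
\end{itemize}
Its morphisms are
\begin{itemize}
\item $r:\iota\,c\to\iota\,c'$, for $r:c\to c'$ in $\C$;
\item $(\alpha,\rho):\sigma_Af\to\sigma_Bf'$, for $\alpha:A\to B$ and
  morphisms $\rho_a:fa\to f'(\alpha a)$;
\item $(\alpha,\rho):\delta_AF\to\delta_BG$, for $\alpha:B\to A$ and
  morphisms $\rho_p:Fp\to G(p\alpha)$ natural in $p\in\C^A$.
\end{itemize}
Morphisms of the first kind compose as in $\C$. The composite
$(\beta,\tau)\circ(\alpha,\rho)$ is
$(\beta\alpha,(\tau_{\alpha a}\circ\rho_a)_a)$ for the second kind and
$(\alpha\beta,(\tau_{p\alpha}\circ\rho_p)_p)$ for the third.
\end{definition}

In set theory this is read in the usual way. If $f$ and $F$ take
values in a given category $\K$, the clauses define a category $\K'$,
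whose identities and laws are inherited componentwise. Iterating
$\K\mapsto\K'$ from the empty category, with unions at limit stages,
gives a chain of categories, each full in the later ones, whose union
is $\pIR(\C)$. Induction on codes means induction on these stages.

It is convenient to treat $\sigma$ and $\delta$ together. Let
$Z=(X,P)$ be a large family. An \emph{argument over $Z$} of
$\gamma=\sigma_Af$ is an element $x\in A$, and we then put
$\gamma_x=fx$. An argument over $Z$ of $\gamma=\delta_AF$ is a
function $x:A\to X$, and we then put $\gamma_x=F(P\circ x)$. In both
cases we call $A$ the \emph{arity} of $\gamma$. Codes act on families
by
\begin{equation}\label{eq:objects}
\inter{\iota\,c}Z=(1,\emptyset\mapsto c),\qquad
\inter{\gamma}Z=\sum_{x}\inter{\gamma_x}Z
\quad\text{for $\gamma=\sigma_Af$ or $\delta_AF$,}
\end{equation}
where $x$ ranges over the arguments of $\gamma$ over $Z$. Since $V$ is
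a Grothendieck universe, induction on $\gamma$ shows that
$\inter{\gamma}Z$ is a large family, and is small if $Z$ is.

For the action on morphisms, take $r:\gamma\to\gamma'$ and
$m=(h,k):(X,P)\to(Y,Q)$. Given $g:A\to X$, let $k_g:Pg\to Qhg$ be the
morphism of $\C^A$ with components $k_{ga}$. We define
$\inter{r}(m):\inter{\gamma}(X,P)\to\inter{\gamma'}(Y,Q)$ recursively:
\begin{equation}\label{eq:morphisms}
\begin{aligned}
\inter{r}(m)&=(\id_1,r)
  &&\text{if }\gamma=\iota\,c,\\
\inter{\alpha,\rho}(m)\circ\inn_a
  &=\inn_{\alpha a}\circ\inter{\rho_a}(m)
  &&\text{if }\gamma=\sigma_Af,\\
\inter{\alpha,\rho}(m)\circ\inn_g
  &=\inn_{hg\alpha}\circ\inter{\rho_{Qhg}\circ F(k_g)}(m)
  &&\text{if }\gamma=\delta_AF.
\end{aligned}
\end{equation}

\begin{proposition}[$\pIR$ functors]\label{prop:functor}
These clauses define a functor
$\pIR(\C)\times\FAM(\C)\to\FAM(\C)$.
\end{proposition}
\begin{proof}
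By induction on codes. Preservation of identities follows directly
from the induction hypothesis, and so does preservation of composites
in the $\iota$ and $\sigma$ cases. In the $\delta$ case, let
$(\alpha,\rho):\delta_AF\to\delta_BG$ be followed by $(\beta,\tau)$,
let $m$ be followed by $m'=(h',k'):(Y,Q)\to(Y',Q')$, and fix
$g:A\to X$. Put $q=Q'h'hg$. By the induction hypothesis, the
restrictions of
$\inter{\beta,\tau}(m')\circ\inter{\alpha,\rho}(m)$ and of
$\inter{(\beta,\tau)\circ(\alpha,\rho)}(m'm)$ to the summand $g$ both
have the form $\inn_{h'hg\alpha\beta}\circ\inter{s}(m'm)$, where $s$
is respectively
\[
\tau_{q\alpha}\circ G(k'_{hg\alpha})\circ\rho_{Qhg}\circ F(k_g)
\qquad\text{and}\qquad
\tau_{q\alpha}\circ\rho_q\circ F(k'_{hg})\circ F(k_g).
\]
These are equal by naturality of $\rho$.
\end{proof}

Thus each code $\gamma$ gives an endofunctor on $\FAM(\C)$, with
$\inter{\gamma}m=\inter{\id_\gamma}(m)$. Its restriction to $\Fam(\C)$
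is the functor of~\cite[Theorem~3.3]{GMN}, where the morphism
$\inter{F(k_g)}(m)$ appears in the factorised form
$\inter{F(Qhg)}m\circ\inter{F(k_g)}(\id)$.

\section{Existence of Initial Algebras}
\label{sec:existence}

We use two textbook facts, and include their proofs for completeness.
Call a poset \emph{chain-complete} if every chain in it, including the
empty one, has a join.

\begin{lemma}[Least fixed points]\label{lem:fix}
A monotone map $\Phi$ on a chain-complete poset has a fixed point
which lies below every $z$ with $\Phi z\le z$.
\end{lemma}
\begin{proof}
The ordinal-indexed sequence $z_\xi=\bigvee_{\eta<\xi}\Phi z_\eta$ is
increasing, and by induction it stays below every such $z$. As the
poset is a set, $z_\xi=z_{\xi+1}=\Phi z_\xi$ for some $\xi$.
\end{proof}

\begin{lemma}[The Mahlo property]\label{lem:mahlo}
For every function $\varphi:V\to V$ there is a Grothendieck universe
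$W\in V$ closed under $\varphi$.
\end{lemma}
\begin{proof}
For $\xi<M$, the ordinal
$f(\xi)=\sup\{\operatorname{rank}\varphi(v):v\in V_\xi\}$ is below $M$
by inaccessibility. The ordinals below $M$ which are closed under $f$
form a closed unbounded set, so one of them, $\kappa$, is
inaccessible. Take $W=V_\kappa$.
\end{proof}

We also need two facts about codes. Both use the following observation:
if $Z\subseteq Z'$, then an argument $x$ of $\gamma$ over $Z$ is also
an argument over $Z'$, and it determines the same code $\gamma_x$.

\begin{lemma}\label{lem:incl}
Each functor $\inter{\gamma}$ sends inclusions to inclusions. In
particular, it is monotone with respect to $\subseteq$.
\end{lemma}
\begin{proof}
By induction on $\gamma$. Let $i=(h,k)$ be an inclusion. Then
$\inter{\iota\,c}i$ is an identity. In \eqref{eq:morphisms} we have
$hg=g$ and $F(k_g)=F(\id)=\id$, so for $\sigma$ and $\delta$ codes
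alike $\inter{\gamma}i\circ\inn_x=\inn_x\circ\inter{\gamma_x}i$. Each
$\inter{\gamma_x}i$ is an inclusion, and hence so is
$\inter{\gamma}i$.
\end{proof}

The second fact is the key step. It concerns one fixed family and one
application of the functor. The function it provides takes a list
$\pair{x_1}{\pair{x_2}{\dots\pair{x_n}{\emptyset}}}$ of successive
arguments of $\gamma$ and returns the arity of the code they lead to.

\begin{lemma}\label{lem:closure}
Let $Z=(X,P)$ be a large family. For each code $\gamma$ there is a
function $\varphi_\gamma:V\to V$ such that, whenever a Grothendieck
universe $W\subseteq V$ is closed under $\varphi_\gamma$, all indices
of $\inter{\gamma}(Z|_W)$ lie in $W$.
\end{lemma}
\begin{proof}
By induction on $\gamma$. For $\gamma=\iota\,c$ the only index is
$\emptyset$, and we take $\varphi_\gamma=\id_V$. Otherwise let $A$ be
the arity of $\gamma$, and put
\[
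\varphi_\gamma(v)=
\begin{cases}
\varphi_{\gamma_x}(w)&\text{if $v=\pair{x}{w}$ with $x$ an argument
  of $\gamma$ over $Z$,}\\
A&\text{otherwise.}
\end{cases}
\]
Let $W$ be closed under $\varphi_\gamma$, so that
$A=\varphi_\gamma(\emptyset)\in W$. An index of $\inter{\gamma}(Z|_W)$
is a pair $\pair{x}{y}$, where $x$ is an argument over $Z|_W$ and $y$
is an index of $\inter{\gamma_x}(Z|_W)$. Now $x$ is an element of $A$
or a function $A\to X\cap W$, and either way $x\in W$. Hence
$\varphi_{\gamma_x}(w)=\varphi_\gamma\pair{x}{w}\in W$ for all
$w\in W$. So $W$ is closed under $\varphi_{\gamma_x}$, and the
induction hypothesis gives $y\in W$. Therefore $\pair{x}{y}\in W$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\Set$ be interpreted as $V_M$ for a Mahlo cardinal $M$. For every
category $\C$ and every code $\gamma:\pIR(\C)$, the functor
$\inter{\gamma}:\Fam(\C)\to\Fam(\C)$ has an initial algebra.
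\end{theorem}
\begin{proof}
\emph{A large solution.} By Lemmas~\ref{lem:fix} and~\ref{lem:incl},
there is a large family $U$ with $\inter{\gamma}U=U$ such that, for
all large families $Z$,
\begin{equation}\label{eq:least}
\inter{\gamma}Z\subseteq Z\quad\Longrightarrow\quad U\subseteq Z.
\end{equation}

\emph{It is small.} Apply Lemma~\ref{lem:closure} to $U$, and use
Lemma~\ref{lem:mahlo} to find a Grothendieck universe $W\in V$ closed
under $\varphi_\gamma$. The family $\inter{\gamma}(U|_W)$ is included
in $\inter{\gamma}U=U$ and has its indices in $W$. In other words,
$\inter{\gamma}(U|_W)\subseteq U|_W$. By \eqref{eq:least} we get
$U\subseteq U|_W$, so $U$ is small, and $(U,\id)$ is an algebra in
$\Fam(\C)$.

\emph{It is initial.} Let $b:\inter{\gamma}Z\to Z$ be an algebra. We
must show that exactly one $m:U\to Z$ satisfies
$m=b\circ\inter{\gamma}m$. Call a morphism $m:D\to Z$ with
$D\subseteq U$ an \emph{attempt}, and put $m\le m'$ if $m=m'\circ i$
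for an inclusion $i$. Morphisms of families are given index by index,
so the union of a chain of attempts is an attempt, and the attempts
form a chain-complete poset. For an attempt $m:D\to Z$ let
\[
\Phi m=b\circ\inter{\gamma}m\;:\;\inter{\gamma}D\to Z.
\]
This is an attempt, since $\inter{\gamma}D\subseteq\inter{\gamma}U=U$.
The map $\Phi$ is monotone, since
$\Phi(m'\circ i)=\Phi m'\circ\inter{\gamma}i$ and $\inter{\gamma}i$ is
an inclusion. Let $m:D\to Z$ be its least fixed point. Comparing the
domains of $\Phi m$ and $m$ gives $\inter{\gamma}D=D$, so $D=U$ by
\eqref{eq:least}. Thus $m$ is a solution. Any other solution is a
fixed point of $\Phi$, so it extends $m$; having the same domain, it
equals $m$.
\end{proof}

\begin{remark}
Other collections of morphisms between codes are allowed
in~\cite[Remark~3.4]{GMN}, and the proof covers them too. For large
families it needs only Lemma~\ref{lem:closure} and monotonicity, which
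depend on \eqref{eq:objects} alone. For small families it needs only
that $\inter{\gamma}$ is a functor preserving inclusions, and the
proof of Lemma~\ref{lem:incl} involves no morphisms of codes other
than identities.
\end{remark}

\begin{example}[A universe closed under $\Pi$-types]
Let $\Set^{\cong}$ be the groupoid of small sets and bijections. As
in~\cite[Example~3.6]{GMN}, the universe from the introduction has the
$\pIR(\Set^{\cong})$ code
\[
\sigma_2\bigl(0\mapsto\iota\,\mathbb{N};\;
1\mapsto\delta_1(A\mapsto\delta_A(B\mapsto\iota\,(\Pi\,A\,B)))\bigr).
\]
Here a bijection $e:A\to A'$ acts as $(e^{-1},\rho)$, where
$\rho_B(s)=s\circ e^{-1}$. The category $\Set^{\cong}$ lacks connected
colimits, since no bijection coequalises the two permutations of a
two-element set. So this code falls outside the hypotheses
of~\cite[Theorem~7.2]{GMN}, while Theorem~\ref{thm:main} provides its
initial algebra.
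\end{example}

\section{Application: Nested Types are Containers}
\label{sec:nested}

The main application of the existence theorem in~\cite{GMN} is that
nested data types are containers. It is obtained there by translating
nested types into a class of uniform $\pIR$ codes. The argument just
given proves it without any translation.

A \emph{container}~\cite{AAG} is a small family $C=(S,P)$ of small
sets. Its \emph{extension} is the functor
$\Ext\,C=\sum_{s\in S}(-)^{Ps}:\Set\to\Set$. Nested types are
described by the grammar
\[
N::=\mathsf{Id}\mid K\,C\mid N+N\mid N\times N\mid N\circledast N,
\]
where $C$ is a container. Each $N$ denotes an endofunctor $\Int{N}$ on
the functor category $[\Set,\Set]$. We have $\Int{\mathsf{Id}}G=G$ and
$\Int{K\,C}G=\Ext\,C$, while $N+N'$, $N\times N'$ and
$N\circledast N'$ send $G$ to the sum, the product and the composite
of $\Int{N}G$ and $\Int{N'}G$.

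The same recursion defines an operation $\widehat N$ on containers, if
we use the standard constructions
\begin{align*}
(S,P)+(S',P')&=(S+S',\,[P,P']),\\
(S,P)\times(S',P')&=(S\times S',\,\pair{s}{s'}\mapsto Ps+P's'),\\
(S,P)\circ(S',P')&=\textstyle\bigl(\sum_{s\in S}(S')^{Ps},\,
  \pair{s}{f}\mapsto\sum_{p\in Ps}P'(fp)\bigr).
\end{align*}
These are monotone with respect to $\subseteq$. Rearranging tuples
identifies their extensions with the sum, product and composite of the
two extensions; in the last case the bijection sends
$\pair{\pair{s}{f}}{v}$ to $\pair{s}{p\mapsto\pair{fp}{v\pair{p}{-}}}$.
The formulas for these bijections do not mention $S$ or $S'$, so they
commute with inclusions. By induction on $N$, the operation
$\widehat N$ is therefore monotone, and there are isomorphisms
\[
\theta_C:\Ext(\widehat NC)\to\Int{N}(\Ext\,C)
\]
which are natural with respect to inclusions of containers.

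\begin{theorem}[{\cite[Theorem~5.7]{GMN}}]
Every functor $\Int{N}$ has an initial algebra whose carrier is the
extension of a container.
\end{theorem}
\begin{proof}
Choose an uncountable regular cardinal $\lambda<M$ such that the
finitely many containers occurring in $N$ lie in $H_\lambda$, the
small set of sets of hereditary cardinality less than $\lambda$. The
containers $(S,P)$ with $S\subseteq H_\lambda$ and $P:S\to H_\lambda$
form a chain-complete poset. By regularity of $\lambda$ it is closed
under the three constructions above, and hence under $\widehat N$. Let
$U$ be the least fixed point of $\widehat N$ in this poset. We claim
that $(\Ext\,U,\theta_U^{-1})$ is initial.

Given an algebra $b:\Int{N}G\to G$, take as attempts the pairs $(D,m)$
with $D\subseteq U$ and $m:\Ext\,D\to G$, ordered by restriction. A
natural transformation out of $\Ext\,D$ is given summand by summand,
so this poset is chain-complete. The map
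\[
\Phi(D,m)=(\widehat ND,\;b\circ\Int{N}m\circ\theta_D)
\]
is monotone by naturality of $\theta$. Its least fixed point $(D,m)$
satisfies $\widehat ND=D$, so $D=U$ and $m$ is a homomorphism. Every
homomorphism $m'$ gives a fixed point $(U,m')$, so it extends $m$ and
hence equals it.
\end{proof}

This proof uses only that $M$ is inaccessible.

\section{Comparison to Earlier Proofs}
\label{sec:comparison}

The closest earlier proof, and the only one we know for positive
codes, is that of Ghani et al.~\cite[Section~7]{GMN}, which follows
Dybjer and Setzer~\cite{DS99}; see also Malatesta's
thesis~\cite{Mal}. It has five ingredients:
\begin{enumerate}
\item $\inter{\gamma}$ preserves the colimit of a $\kappa$-chain of
  split cartesian morphisms, if $\kappa$ is an inaccessible cardinal
  bounding the arities which occur along the chain;
\item for the initial chain, such a $\kappa$ exists below the Mahlo
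  cardinal;
\item the initial chain consists of split cartesian morphisms, so that
  Dybjer and Setzer's proofs of (1) and (2) can be carried over;
\item $\Fam(\C)$ is cocomplete if $\C$ has connected
  colimits~\cite{CJ};
\item a convergent initial chain yields an initial algebra~\cite{Ada}.
\end{enumerate}
Most of the work lies in (1) and (2), whose proofs are not repeated
in~\cite{GMN}. Our proof has no counterpart of (1) or (4). Of (3) only
Lemma~\ref{lem:incl} remains, and (5) gives way to a second use of
Lemma~\ref{lem:fix}. Step (2), which has to bound a growing sequence
of families together with their arities, is replaced by
Lemma~\ref{lem:closure}. The reason for the saving is that we cut the
finished family $U$ down to a universe $W$, rather than to a stage of
its construction. A function $A\to W$ with $A\in W$ is itself in $W$,
so we never need to know at which stages its values appeared, or how
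large those stages are.

Several ideas in our proof come from earlier work. The model $V_M$,
the monotonicity of the operators, and the use of a Mahlo cardinal to
bound arities are due to Dybjer and Setzer~\cite{DS99}.
Lemma~\ref{lem:mahlo} is the form of the Mahlo property that Setzer's
Mahlo universe~\cite{Set} expresses in type theory. Universes are
built as least fixed points in Allen's and Harper's semantics of type
theory~\cite{All,Har}. Pasting together attempts is the classical
proof of the recursion theorem, put in categorical form by
Osius~\cite{Osi} and Taylor~\cite[Section~6.3]{Tay}. Our last step is
also close to the Initial Algebra Theorem of Trnkov\'a et
al.~\cite{TAKR}, and in particular to its proof by least fixed points
due to Ad\'amek, Milius and Moss~\cite{AMM}, who trace
Lemma~\ref{lem:fix} back to Zermelo. That theorem assumes a pre-fixed
point in the category at hand. For induction-recursion, finding a
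small pre-fixed point is the real difficulty, and this is what
Lemma~\ref{lem:closure} does when applied to the large solution.

\section{Conclusions and Future Work}

We have shown that positive inductive-recursive functors have initial
algebras over an arbitrary category. Beyond two textbook facts, the
proof consists of two short inductions on codes and two least fixed
points, one for the carrier and one for the maps out of it.

The argument is classical, and it uses the cumulative hierarchy to
make sense of the restriction $U|_W$. Lemma~\ref{lem:fix} has a
constructive counterpart in Pataraia's theorem (see~\cite{AMM}), and
the Mahlo cardinal enters only through the closure property of
Lemma~\ref{lem:mahlo}. It would be interesting to know whether the
whole proof can be carried out in an intuitionistic set theory which
takes that property as an axiom.

\end{document}
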